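# The critical window of Bayes factors in linear models of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno, Girón and Casella (2010) showed that the intrinsic Bayes factor for nested Gaussian linear models of proportionally growing dimension is consistent outside a neighbourhood of the null. We replace their limit theorem by a finite-sample Gaussian approximation with an explicit threshold and window width. It holds for all dimensions, designs and signal strengths, and for a class of mixtures of g-priors that contains the standard ones. For the intrinsic prior it gives necessary and sufficient conditions for consistency with no growth assumptions, and it settles the boundary case. Its error rate is optimal in the proportional regime. For arbitrary hyperpriors we characterise consistency under the null and absence of an inconsistency region. We also remove normality: the original theorem needs only finite variance.

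## 1. Setting and previous results

Let $y=X_p\beta+\sigma\xi$, where $X_p$ is $n\times p$ of full rank. Except in Theorem 4, $\xi\sim N(0,I_n)$. The null model keeps $i$ of the columns, $0\le i<p<n$. With $H_i,H_p$ the hat matrices, put $P=H_p-H_i$, $Q=I-H_p$, and
$$q=p-i,\quad m=n-p,\quad N=q+m,\quad \nu=qm/N,\quad \mu=PX_p\beta/\sigma,\quad \lambda=\|\mu\|^2 .$$
Then $\frac12\le\frac12\min(q,m)\le\nu\le\min(q,m)$. The null hypothesis is $\lambda=0$, and $\lambda/n$ is the distance $\delta_{pi}$ of [1]. Let
$$U=\|Py\|^2/\sigma^2,\qquad V=\|Qy\|^2/\sigma^2,\qquad F=\frac{U/q}{V/m},\qquad \hat\lambda=q(F-1).$$

A mixture of g-priors with hyperprior $\Pi$, a probability measure on $[0,\infty)$, has Bayes factor [2, 3]
$$B=b(\hat\lambda),\qquad b(x)=\int L_g(x)\,\Pi(dg),\qquad L_g(x)=(1+g)^{m/2}\Big(1+\frac{gm}{N+x}\Big)^{-N/2}.$$
The *intrinsic Bayes factor* of [1] is the case $g=g_0/\sin^2\varphi$, with $g_0=n/(p+1)$ and $\varphi$ uniform on $(0,\pi/2)$. This is the first display in the proof of Theorem 2 there.

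Limits are taken as $n\to\infty$, and everything may depend on $n$. Limits of random variables are in probability unless stated otherwise. The *proportional regime* means that $q/n$ and $m/n$ stay bounded away from zero.

**The theorem of Moreno, Girón and Casella [1].** Suppose $\lambda/n\to\delta$, $n/p\to r>1$ and $n/i\to r'\in(r,\infty]$. Put
$$\delta(r,r')=\frac{r-1}{(1+r)^{(1-1/r)/(1-1/r')}-1}-1+\frac1{r'} .$$
The intrinsic Bayes factor tends to $\infty$ if $\delta>\delta(r,r')$. It tends to $0$ if $\delta<\delta(r,r')$, in particular under the null. If $p=O(n^{b})$ with $b<1$, every $\delta>0$ gives consistency. The case $\delta=\delta(r,r')$ is left undecided.

**Other work.**

- Wang and Sun [4] found the boundary $r^{1/(r-1)}-1$ for a beta-prime hyperprior. Wang and Maruyama [5] extended this to nonnested models.
- Hyper-g priors are studied in [6], and power-expected-posterior priors in [7].
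- Moreno, Serrano-Pérez and Torres-Ruiz [8] recently compared the inconsistency regions of several priors.
- Berger, Ghosh and Mukhopadhyay [9] showed that a fixed hyperprior of full support has no inconsistency region in the normal means problem with known variance. Wang [10] proposed hyperpriors that avoid the region in ANOVA.
- Mukhopadhyay [11] proved selection consistency among nested models for one hyperprior. She allows errors with four moments and slowly vanishing $\lambda/n$, but requires $p=O(n^b)$ with $b<1$.

These results concern particular priors and growth regimes, and the boundaries they find are for $\lim\lambda/n$. To my knowledge, none gives a finite-sample law for the transition, the behaviour on the boundary, or a necessary and sufficient condition valid for all sequences.

## 2. New results

### 2.1 A finite-sample law

The hyperprior enters only through its lower tail.

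**Definition.** Let $a,c>0$. Let $W:[0,\infty)\to[0,1]$ be nondecreasing and right-continuous, and suppose that $\bar g=\min\{g:W(g)=1\}$ exists and is positive. We call $W$ an $(a,c)$-*profile* of $\Pi$ if

- **(W1)** $\Pi[0,g]\le W(g)$ for all $g\ge0$;
- **(W2)** $\Pi[(1-t)g,(1+t)g]\ge c\,t^aW(g)$ for $0<g\le\bar g$ and $0<t\le1$.

The following profiles have constants $a,c$ that do not depend on $n,p,i,g_0$. They are verified in Section 8.

| Hyperprior | Profile $W(g)$ |
|---|---|
| $g=g_0/\sin^2\varphi$, or $g=g_0$, for any $g_0>0$ | $1\{g\ge g_0\}$ |
| Zellner–Siow: $n/g\sim\chi^2_1$ | $\min\{1,e^{(1-n/g)/2}\}$ |
| Density $\frac\alpha k(1+g/k)^{-\alpha-1}$, with $\alpha>0$ fixed: hyper-g ($k=1$) and hyper-g/n ($k=n$) [2] | $\min\{1,\alpha g/k\}$ |
| Robust [3]: density $\frac12(1+g_1)^{1/2}(1+g)^{-3/2}$ on $g\ge g_1=(m+1)/p$ | $1\{g\ge g_1\}\min\{1,g\}$ |
| $\log g$ has a log-concave density with bounded variance (for example, beta-prime with shapes bounded away from $0$) | $\min\{1,4\Pi[0,g]\}$ |

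Define the **threshold** and the **width** by
$$\lambda_*=\inf_{0<g\le\bar g}\frac{mg}{\big[\{(1+g)^mW(g)^2\}^{1/N}-1\big]_+}-N,\qquad s=s(\lambda_*),\qquad s(x)^2=2q+4x+\frac{2(q+x)^2}{m}. \tag{1}$$
We will see that $0<\lambda_*<\infty$. Put
$$w=\frac{\lambda-\lambda_*}{s},\qquad R=\frac{\lambda_*}{s},\qquad \Delta=\frac{\log(2+R+\zeta)}{R}.$$
Here $\zeta=0$ if $W$ takes only the values $0$ and $1$, and $\zeta=\log(1+\lambda_*/q)$ otherwise.

**Theorem 1.** *Suppose $\Pi$ has an $(a,c)$-profile. For all $0\le i<p<n$, all designs, all $\lambda\ge0$ and all $K>0$,*
$$\big|\mathbb P_\lambda(B>K)-\Phi(w)\big|\le C\Big(\Delta+\frac{|\log K|}{R}\Big),$$
*where $C$ depends only on $a$ and $c$.*

### 2.2 The intrinsic Bayes factor

For the intrinsic prior, (1) has the closed form
$$\lambda_*=\ell\Big(\frac n{p+1}\Big),\qquad \ell(g)=\frac{mg}{(1+g)^{m/N}-1}-N .$$

**Theorem 2.** *Let $B$ be the intrinsic Bayes factor. Let the dimensions, designs and parameters vary arbitrarily with $n$.*

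*(a) $B\to0$ under the null if and only if $\max\{\min(q,m),\,n/p\}\to\infty$.*

*(b) $B\to\infty$ if and only if $w\to\infty$.*

*(c) Under the condition in (a), $\Delta\to0$. Hence $B\to0$ if and only if $w\to-\infty$. If $w\to w_0\in\mathbb R$, the posterior probability $B/(1+B)$ converges in law to a Bernoulli variable with mean $\Phi(w_0)$.*

*(d) In the proportional regime, $\sup_\lambda|\mathbb P_\lambda(B>1)-\Phi(w)|\asymp(\log n)/\sqrt n$. So the logarithm in Theorem 1 cannot be removed.*

In the setting of [1] we have $\lambda_*/n\to\delta(r,r')$ and $s\asymp\sqrt n$. Thus Theorem 2 contains the theorem of [1] and resolves its boundary case.

For example, take balanced one-way ANOVA with $r$ replicates, and put $\delta_0=\delta(r,\infty)$. Then $\lambda_*=n\delta_0+O(1)$. If $\delta_{pi}=\delta_0+t/\sqrt n$, the full model is selected with limiting probability
$$\Phi\Big(t\Big/\sqrt{2/r+4\delta_0+2(1/r+\delta_0)^2/(1-1/r)}\Big).$$

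When $p=o(n)$ we have $\lambda_*\sim q\log(n/p)$ (Section 8). The condition $\lim\delta_{pi}>0$ of [1] is then replaced by the sharp threshold $(q/n)\log(n/p)$.

### 2.3 Arbitrary hyperpriors

**Theorem 3.** *Let $\Pi=\Pi_n$ be any sequence of hyperpriors. No profile is assumed.*

*(a) $B\to0$ under the null if and only if $\Pi_n[0,t/\sqrt\nu]\to0$ for every $t>0$.*

*(b) In the proportional regime, $B\to\infty$ along every sequence with $\liminf\lambda/n>0$ if and only if*
$$\int_{[0,\epsilon]}e^{\epsilon ng}\,\Pi_n(dg)\to\infty\quad\text{for every }\epsilon>0 .$$

*(c) Let $m\to\infty$ and $\tau_n>0$. The following are equivalent:*

- *(i) $\tau_n\sqrt\nu/q\to\infty$;*
- *(ii) some test has size tending to $0$ and power tending to $1$ uniformly on $\{\lambda\ge\tau_n\}$;*
- *(iii) the Bayes factor with $g=\tau_n/(q\sin^2\varphi)$ tends to $0$ under the null and to $\infty$ uniformly on $\{\lambda\ge\tau_n\}$.*

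For a fixed $\Pi$, the condition in (a) says that $\Pi\{0\}=0$ and $\min(q,m)\to\infty$. The condition in (b) says that $\Pi(0,\epsilon]>0$ for all $\epsilon>0$. This sharpens the sufficient condition of [9] to an equivalence, with unknown variance.

For $q=O(m)$, the rate in (c)(i) is the classical detection rate $\sqrt q$ [12]. The point of (c) is that a rescaled intrinsic prior succeeds whenever any test does.

### 2.4 Non-Gaussian errors

We keep the same statistic $B$ but drop normality of the data. On $\{V=0\}$, whose probability tends to zero below, $B$ may be defined arbitrarily.

**Theorem 4.** *Let the $\xi_j$ be i.i.d. from a fixed law with mean $0$ and variance $1$. Let the designs be arbitrary. Suppose that $\Pi_n$ has an $(a,c)$-profile with $a,c$ fixed, and that $\Delta\to0$.*

*(a) Suppose $\liminf\lambda_*/q>0$, which always holds for the intrinsic prior. Then $B\to\infty$ if $\liminf\lambda/\lambda_*>1$, and $B\to0$ if $\limsup\lambda/\lambda_*<1$.*

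*(b) Suppose $\mathbb E\xi_1^4<\infty$. Then $B\to\infty$ if $w\to\infty$, and $B\to0$ if $w\to-\infty$.*

*(c) Suppose that $\mathbb E\xi_1^4<\infty$, that $\xi_1$ is not supported on two points, that $w=O(1)$, and that $\max_j|\mu_j|=o(s)$. Put $A=P-\frac{q+\lambda_*}{m}Q$, $\kappa_3=\mathbb E\xi_1^3$ and $\kappa_4=\mathbb E\xi_1^4-3$. Then for each $K>0$,*
$$\mathbb P(B>K)-\Phi\Big(\frac{\lambda-\lambda_*}{\tilde s}\Big)\to0,\qquad \tilde s^2=s^2+\kappa_4\sum_jA_{jj}^2+4\kappa_3\sum_jA_{jj}\mu_j .$$

By (a), the theorem of [1] holds with the same boundary for every error law of finite variance. No lower moment suffices (Section 7).

Normal approximation of $F$ statistics and quadratic forms is well developed; see, for example, [13, 14]. We use its standard methods to prove the uniform versions needed here. The main new step is the deterministic Proposition 7, which locates the level sets of $b$ to within a small fraction of the width $s$.

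## 3. Locating the level sets of the Bayes factor

Write $z=\log(1+x/q)$, $\theta=\log(1+g)$ and
$$\psi(z)=\frac N2\log\frac{m+qe^z}{N}-\frac q2z .$$
Direct calculation gives
$$\log L_g(x)=\psi(z)-\psi(z-\theta),\qquad \psi'(z)=\frac{mx}{2(N+x)}=\frac{e^z-1}{2(1/q+e^z/m)} . \tag{2}$$
The function $\psi$ is strictly convex with minimum $\psi(0)=0$, and
$$\psi'(z)\le\tfrac\nu2(e^z-1)\quad\text{for }z\ge0. \tag{3}$$

Fix $x\ge0$. By (2), the function $g\mapsto L_g(x)$ increases on $[0,x/q]$ to its maximum $e^{\psi(z)}$ and then decreases. Also, $L_g$ and $b$ are nondecreasing in $x$. For $g>0$, the unique root of $L_g(x)=1$ is $\ell(g)$.

**Lemma 5.** *For $g>0$,*
$$1+\frac{\ell(g)}q=\frac{\int_0^\theta e^{t}e^{-tm/N}dt}{\int_0^\theta e^{-tm/N}dt},\qquad \frac q2\log(1+g)\le\ell(g)\le\frac{qg}2 .$$

*Proof.* The identity follows by integration. Its right side is the mean of $e^t$ under the density on $[0,\theta]$ proportional to $e^{-\omega t}$, with $\omega=m/N$. This mean decreases in $\omega$. It therefore lies between its value at $\omega=1$, which is $\theta/(1-e^{-\theta})\ge1+\theta/2$, and its value at $\omega=0$, which is $(e^\theta-1)/\theta\le1+g/2$. ∎

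**Lemma 6.** *We have $0<\lambda_*\le\ell(\bar g)$, and $W(g)L_g(\lambda_*)\le1$ for all $g\ge0$. Equality holds at some $g_*$ with*
$$\lambda_*/q\le g_*\le\bar g,\qquad \log(1+g_*)\le2\lambda_*/q .$$

*Proof.* Let $M(x)=\max_{0\le g\le\bar g}W(g)L_g(x)$. The maximum is attained because $W$ is upper semicontinuous. Solving $W(g)L_g(x)\ge1$ for $x$ shows that $\lambda_*=\inf\{x:M(x)\ge1\}$.

The function $M$ is continuous and nondecreasing. We have $M(0)<1$, since $W(0)<1$ and $L_g(0)<1$ for $g>0$. Also $M(\ell(\bar g))\ge1$. Hence $0<\lambda_*\le\ell(\bar g)\le q\bar g/2$ and $M(\lambda_*)=1$.

The function $W(g)L_g(\lambda_*)$ is nondecreasing on $[0,\lambda_*/q]$ and decreasing on $[\bar g,\infty)$. This gives the bound for all $g$, and a maximiser $g_*\in[\lambda_*/q,\bar g]$. Finally, $L_{g_*}(\lambda_*)\ge1$ implies $\lambda_*\ge\ell(g_*)\ge\frac q2\log(1+g_*)$. ∎

Put
$$z_*=\log(1+\lambda_*/q),\qquad \rho=\frac s{q+\lambda_*},\qquad \eta=\frac{\lambda_*}{q+\lambda_*}=1-e^{-z_*}=\rho R .$$
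For $x\ge0$, the definition of $s(x)$ gives
$$2(q+x)(N+x)/m\le s(x)^2\le4(q+x)(N+x)/m. \tag{4}$$
Together with (2), this yields
$$\rho\le1/R,\qquad \nu\rho^2\le4,\qquad R\le\rho\,\psi'(z_*)\le2R. \tag{5}$$
By convexity and the inequality $z/(1-e^{-z})\le1+z$,
$$\psi(z_*)\le z_*\psi'(z_*)\le2R^2z_*/\eta\le2R^2(1+z_*). \tag{6}$$

**Proposition 7.** *There is $C_1=C_1(a,c)$ with the following property. If $h=C_1(\Delta+|\log K|/R)\le1$, then $R\ge2$ and*
$$b(\lambda_*-hs)<K<b(\lambda_*+hs).$$
*Consequently, whatever the law of the data,*
$$\{\hat\lambda>\lambda_*+hs\}\subset\{B>K\}\subset\{\hat\lambda>\lambda_*-hs\}. \tag{7}$$

*Proof.* Take $C_1\ge3$. Then $hR\ge3\log2>2$, so $R\ge2$ and $\rho\le1/2$.

*Upper bound.* Let $x=\lambda_*-hs$. Then $x\ge\lambda_*/2$, so $\psi'(z)\ge\psi'(z_*)/2$ by (2). Also $z=z_*+\log(1-h\rho)\le z_*-h\rho$. By convexity and (5),
$$\psi(z_*)-\psi(z)\ge hR/2 .$$

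For $g\ge0$, put $g'=\max(g,\lambda_*/q)$ and $\theta'=\max(\theta,z_*)$. Then $\psi(z-\theta)\ge\psi(z_*-\theta')$. Indeed, if $\theta\ge z_*$ then $z-\theta\le z_*-\theta\le0$, and otherwise the right side is zero. By (2) and Lemma 6,
$$L_g(x)\le e^{-hR/2}L_{g'}(\lambda_*)\le e^{-hR/2}\min\{e^{\psi(z_*)},1/W(g)\}.$$

Condition (W1) implies $\Pi\{g:W(g)\le t\}\le t$ for every $t\ge0$. The $\Pi$-integral of the minimum is therefore at most
$$1+\int_1^{e^{\psi(z_*)}}\frac{dt}t=1+\psi(z_*).$$
If $W$ takes only the values $0$ and $1$, then $W=1$ holds $\Pi$-almost surely and the integral is at most $1$. In both cases, using (6),
$$b(\lambda_*-hs)\le3R^2(1+\zeta)\,e^{-hR/2}. \tag{8}$$

*Lower bound.* Let $x=\lambda_*+hs$. Then $z=z_*+u$, where $u=\log(1+h\rho)\in[h\rho/2,\rho]$. By convexity and (5), $\psi(z)-\psi(z_*)\ge hR/2$.

Let $\theta_*=\log(1+g_*)$. Lemma 6 gives $\theta_*\ge z_*$ and
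$$\eta\ge\frac{\theta_*}{2+\theta_*}\ge\frac{\min(1,\theta_*)}3\ge\frac{g_*}{3(1+g_*)} .$$
Put $t=h/(12R)$ and suppose $|g-g_*|\le tg_*$. Then $|g-g_*|/(1+g_*)\le3\eta t=h\rho/4$, so $|\theta-\theta_*|\le h\rho/2\le u$. Therefore
$$z_*-\theta_*\le z-\theta\le2\rho .$$
Since $\psi$ is convex and nonnegative, $\psi(z-\theta)\le\psi(z_*-\theta_*)+\psi(2\rho)$. Since $2\rho\le1$, (3) and (5) give $\psi(2\rho)\le2\nu\rho^2\le8$. Hence
$$L_g(x)\ge e^{hR/2-8}L_{g_*}(\lambda_*).$$

Integrate over these $g$. By (W2), the identity $W(g_*)L_{g_*}(\lambda_*)=1$, and $h\ge1/R$,
$$b(\lambda_*+hs)\ge c\,(12R^2)^{-a}e^{hR/2-8}. \tag{9}$$

Finally, $e^{hR/2}=\{(2+R+\zeta)\max(K,1/K)\}^{C_1/2}$. So (8) and (9) give the claim once $C_1$ is large in terms of $a$ and $c$. ∎

## 4. Proof of Theorem 1

**Lemma 8.** *For Gaussian errors and all $x,\lambda\ge0$,*
$$\Big|\mathbb P_\lambda(\hat\lambda>x)-\Phi\Big(\frac{\lambda-x}{s(x)}\Big)\Big|\le C\,\frac{s(x)}{q+x},$$
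*where $C$ is an absolute constant.*

*Proof.* Put $d=(q+x)/m$, $S=s(x)$ and $t=(\lambda-x)/S$. The event is $\{T>0\}$, where $T=U-dV$. Here $U\sim\chi^2_q(\lambda)$ and $V\sim\chi^2_m$ are independent. So $T$ has mean $tS$, variance
$$v^2=2q+4\lambda+2d^2m=S^2(1+4t/S),$$
and fourth cumulant
$$\kappa=48(q+4\lambda+d^4m)\le48\max(1,d)^2v^2.$$

The variable $T$ is infinitely divisible. Write $T-\mathbb ET$ as a sum of $k$ i.i.d. centred variables $Y_j$. By Cauchy–Schwarz, $k\,\mathbb E|Y_1|^3\le v(\kappa+3v^4/k)^{1/2}$. Apply the Berry–Esseen theorem and let $k\to\infty$:
$$|\mathbb P(T>0)-\Phi(tS/v)|\le C\sqrt\kappa/v^2\le C\max(1,d)/v .$$

If $|t|\le S/8$, then $v^2/S^2\in[\frac12,\frac32]$ and
$$|\Phi(tS/v)-\Phi(t)|\le Ct^2e^{-t^2/3}/S\le C/S.$$
If $|t|>S/8$, then $v^2/(tS)^2\le96/S^2$. By Chebyshev's inequality, both $\mathbb P(T>0)$ and $\Phi(t)$ are then within $96/S^2$ of $1\{t>0\}$.

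Since $S\ge\sqrt2$, the error in both cases is at most $C\max(1,d)/S$. By (4), $S^2\ge2(q+x)(1+d)$, so
$$\frac{\max(1,d)}{s(x)}\le\frac{s(x)}{2(q+x)}. \tag{10}$$
This proves the lemma. ∎

Now let $h$ be as in Proposition 7. If $h>1$, Theorem 1 is trivial. Otherwise put $x_\pm=\lambda_*\pm hs$.

Since $0\le\frac d{dx}\log s(x)\le1/(q+x)$, we have
$$\Big|\log\frac{s(x_\pm)}s\Big|\le|\log(1\pm h\rho)|\le h,\qquad \frac{s(x_\pm)}{q+x_\pm}\le2\rho\le\frac2R\le h .$$
The function $\Phi$ is Lipschitz, and $\sup_t|\Phi(e^ut)-\Phi(t)|\le|u|$. Lemma 8 therefore gives $|\mathbb P_\lambda(\hat\lambda>x_\pm)-\Phi(w)|\le Ch$. Theorem 1 follows from (7). ∎

We record when the bound vanishes for the profile $1\{g\ge g_0\}$. With $\gamma=\lambda_*/q$,
$$\frac{s^2}{q^2}=\frac{2+4\gamma}\nu+\frac{2\gamma^2}m,\qquad \frac1{R^2}=\frac{2+4\gamma}{\nu\gamma^2}+\frac2m . \tag{11}$$
Lemma 5 gives $\frac12\log(1+g_0)\le\gamma\le g_0/2$. Since $2\nu\ge1$, Bernoulli's inequality gives
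$$\sqrt{2\nu}\,\log(1+g)\ge\log(1+\sqrt{2\nu}\,g). \tag{12}$$
Hence, for this profile,
$$\Delta\to0\iff R\to\infty\iff m\to\infty\ \text{ and }\ \nu g_0^2\to\infty. \tag{13}$$

## 5. Proof of Theorem 3

We use two consequences of the central limit theorem. The family $\{\sqrt k\log(\chi^2_k/k)\}_{k\ge1}$ is tight. Also, there is $c_0>0$ such that $\mathbb P(\chi_k^2\ge k)\ge c_0$ and $\mathbb P(\chi_k^2\le k)\ge c_0$ for all $k\ge1$. We also use the identity
$$\partial_g\log L_g(x)=\frac{m(x-qg)}{2(1+g)(N+x+gm)}. \tag{14}$$

**(a)** Under the null, $Z=\log F$ has density proportional to $e^{-\psi}$, and $\sqrt\nu Z$ is tight. By (2), $B$ is the likelihood ratio of $Z+\theta$ against $Z$, where $g\sim\Pi_n$ is independent of $Z$.

Suppose $\sqrt\nu g\to\infty$ in $\Pi_n$-probability. Then $\sqrt\nu\theta\to\infty$ by (12). For each $t$,
$$\mathbb E_0\big[B\,1\{\sqrt\nu Z\le t\}\big]=\mathbb P\big(\sqrt\nu(Z+\theta)\le t\big)\to0 .$$
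Markov's inequality and tightness give $B\to0$.

Conversely, (14) gives $L_g(0)\ge e^{-\nu g^2/4}$. On the event $\{F\ge1\}$, whose null probability is at least $c_0^2$,
$$B\ge b(0)\ge e^{-t^2/4}\,\Pi_n[0,t/\sqrt\nu].$$
So $B\to0$ forces $\Pi_n[0,t/\sqrt\nu]\to0$.

**(b)** In the proportional regime, Chebyshev's inequality gives $\hat\lambda/\lambda\to1$ whenever $\liminf\lambda/n>0$. Since $b$ is monotone, the stated consistency holds if and only if $b(q\gamma)\to\infty$ for every fixed $\gamma>0$. For necessity, take $\lambda=q\gamma/2$.

Put $\mathcal I(\gamma)=\int_{[0,\gamma]}e^{\nu\gamma g}\,\Pi_n(dg)$, and let $0<\gamma\le1/2$. By (14), $\partial_g\log L_g(q\gamma)$ is at most $\nu\gamma/2$ for all $g$, and at least $\nu\gamma/8$ for $g\le\gamma/2$. For $g>4\gamma$, Lemma 5 gives $\ell(g)\ge q\gamma$, so $L_g(q\gamma)\le1$. Thus
$$\mathcal I(\gamma/8)\le b(q\gamma)\le1+\mathcal I(4\gamma).$$
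Since $\nu\asymp n$, this proves (b).

**(c)** Assume (i) and take $g_0=\tau_n/q$. By (13), $\Delta\to0$ and $R\to\infty$. By Lemma 5, $\lambda_*\le\tau_n/2$. So $w\ge R$ when $\lambda\ge\tau_n$, while $w=-R$ under the null. Theorem 1 gives (iii). Clearly (iii) implies (ii).

Assume (ii) and put $g=\tau_n/q$. The law $\mathbb Q=N(0,I+gH_p)$ is a mixture of full-model laws under which $\lambda\sim g\chi_q^2$. The test therefore rejects with $\mathbb Q$-probability at least $c_0-o(1)$.

The laws $N(0,I+gH_i)$ and $N(0,(1+g)I)$ are mixtures of null laws. Under both, the test rejects with probability $o(1)$. By the data-processing inequality, the Kullback–Leibler divergence of $\mathbb Q$ from each of them tends to infinity. These divergences are
$$\frac q2\{g-\log(1+g)\}\le\frac{qg^2}4\qquad\text{and}\qquad\frac m2\Big\{\log(1+g)-\frac g{1+g}\Big\}\le\frac{mg^2}4 .$$
Hence $\nu g^2\to\infty$, which is (i). ∎

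## 6. Proof of Theorem 2

Here $1\le g_0=n/(p+1)\le m$. The condition in (a) is equivalent to $\nu g_0^2\to\infty$.

**(a) and (c).** Since $g/g_0$ has a fixed law on $[1,\infty)$, part (a) follows from Theorem 3(a). Because $\nu g_0^2\le m^3$, the condition in (a) forces $m\to\infty$. So $\Delta\to0$ by (13). The rest of (c) follows from Theorem 1, applied for each fixed $K$.

**(b)** By passing to subsequences, we may assume that $w$ converges in $[-\infty,\infty]$, and that $\nu g_0^2$ either tends to infinity or is bounded. In the first case $\Delta\to0$ and Theorem 1 applies.

In the second case $\nu$ and $g_0$ are bounded. Lemma 5 and (11) give $\lambda_*\asymp s\asymp q$. So $\lambda/q\to\infty$ if $w\to\infty$, and $\lambda/q$ is bounded otherwise.

If $\lambda/q$ is bounded, then $F$ is tight. By (2) and (3), $B\le e^{\nu F/2}$, so $B$ is tight.

If $\lambda/q\to\infty$, then $F\to\infty$. By (2), $\psi'$ on $[0,\infty)$ is smallest when $q=m=1$. For $g\le F-1$ it follows that
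$$L_g(\hat\lambda)\ge(1+g)^{1/2}\frac{1+F}{1+F+g}\ge\frac{\sqrt g}2 .$$
Therefore, for $F>1$,
$$B\ge\frac1\pi\int_0^{\pi/2}1\Big\{\sin^2\varphi\ge\frac{g_0}{F-1}\Big\}\frac{d\varphi}{\sin\varphi},$$
and the right side tends to infinity.

**(d)** In the proportional regime $g_0$ is bounded, $\nu\asymp\lambda_*\asymp n$, and $s\asymp R\asymp\sqrt n$. Theorem 1 gives the upper bound.

For the lower bound, let $x=\lambda_*+\frac12\log n$ and $\theta_0=\log(1+g_0)$. For large $n$, Lemma 5 gives $x\le3qg_0/4$. So $z-\theta_0\le\log(7/8)$, and (2) gives $\psi'(z-\theta_0)\le-\nu/16$.

For $g=g_0/\sin^2\varphi$ we have $\theta-\theta_0\ge\log(1+\frac12\cos^2\varphi)\ge\frac14\cos^2\varphi$. Convexity of $\psi$ now gives
$$b(x)\le L_{g_0}(x)\,\frac2\pi\int_0^{\pi/2}e^{-\nu\cos^2\varphi/64}\,d\varphi\le Cn^{-1/2}L_{g_0}(x).$$
Since $\partial_x\log L_g(x)\le\frac12$ for $x\ge0$, we have $L_{g_0}(x)\le n^{1/4}$. Thus $b(x)<1$ for large $n$. By Lemma 8, for some $c'>0$ and all large $n$,
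$$\mathbb P_{\lambda_*}(B>1)\le\Phi\Big(-\frac{\log n}{2s(x)}\Big)+\frac C{\sqrt n}\le\frac12-c'\,\frac{\log n}{\sqrt n}.$$
Since $w=0$ at $\lambda=\lambda_*$, this proves (d). ∎

## 7. Proof of Theorem 4

Since $\Delta\to0$, we have $R\to\infty$. For each fixed $K$, the inclusions (7) hold for large $n$, with $h\to0$. By (11), $m\to\infty$. Put $d=(q+\lambda_*)/m$, so that $A=P-dQ$. By (5) and (10),
$$\|A\|_{\rm op}=\max(1,d)=o(s). \tag{15}$$
In particular, $s\to\infty$ and $\lambda_*=Rs\to\infty$.

*A law of large numbers.* If $S$ is an orthogonal projection of rank $k\to\infty$, then $\xi'S\xi/k\to1$. Indeed, the off-diagonal part of $\xi'S\xi$ has mean zero and variance at most $2k$. For the diagonal part, fix $\epsilon>0$. By truncation, write $\xi_j^2-1=u_j+u_j'$, where the $u_j$ are i.i.d., centred and bounded by some $M$, and $\mathbb E|u_j'|\le\epsilon$. Since $0\le S_{jj}\le1$ and $\sum_jS_{jj}=k$,
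$$\mathbb E\Big|\sum_jS_{jj}(\xi_j^2-1)\Big|\le M\sqrt k+\epsilon k .$$
This proves the claim. In particular, $V/m\to1$.

**(a)** We have $U=\|P\xi\|^2+2\mu'\xi+\lambda$, and $q=O(\lambda_*)$ by assumption. Then $\|P\xi\|^2=q+o_P(\lambda_*)$. Along subsequences with $q\to\infty$ this follows from the law of large numbers. Along subsequences with $q$ bounded it follows from $\lambda_*\to\infty$.

Also $\mu'\xi=O_P(\sqrt\lambda)$. Hence $\hat\lambda=mU/V-q=\lambda+o_P(\lambda+\lambda_*)$. Since $s=o(\lambda_*)$, the claim follows from (7). For the intrinsic prior, Lemma 5 gives $\lambda_*/q\ge\frac12\log2$.

**(b)** Since $\operatorname{tr}A=-\lambda_*$,
$$\hat\lambda-\lambda_*=\frac mV\,(ws+T_0),\qquad T_0=\xi'A\xi-\operatorname{tr}A+2\mu'\xi . \tag{16}$$
The variable $T_0$ has mean zero and variance
$$v^2=2\sum_{j\ne k}A_{jk}^2+\sum_j\operatorname{Var}(A_{jj}\xi_1^2+2\mu_j\xi_1)=\tilde s^2+4ws . \tag{17}$$
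This is at most a constant times $2\operatorname{tr}A^2+4\lambda=s^2+4ws$. If $|w|\to\infty$, then $T_0=o_P(|w|s)$. The claim follows from (16) and (7).

**(c)** Since $\xi_1$ is not supported on two points, the covariance matrix of $(\xi_1,\xi_1^2)$ is nonsingular. So (17) gives $v^2\asymp s^2+4ws$, and hence $v\sim\tilde s\asymp s$. By (7) and (16), it suffices to prove that $T_0/v$ converges in law to $N(0,1)$.

Let $\Lambda$ be the strictly lower triangular part of $A$. Then $T_0$ is the sum of the martingale differences
$$D_j=A_{jj}(\xi_j^2-1)+2\xi_j\{\mu_j+(\Lambda\xi)_j\}.$$
By the martingale central limit theorem [15, Corollary 3.1], it is enough to check two conditions: the $D_j/v$ satisfy Lindeberg's condition, and their conditional variances sum to $1+o_P(1)$.

*Lindeberg's condition.* It can be checked separately for the two terms of $D_j$. The first satisfies it because $\sum_jA_{jj}^2\le s^2$, $\max_j|A_{jj}|=o(s)$ and $\mathbb E\xi_1^4<\infty$. The fourth moments of the second terms sum to at most
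$$C\sum_j\Big\{\mu_j^4+\Big(\sum_kA_{jk}^2\Big)^2\Big\}\le C\big(\lambda\max_j\mu_j^2+\|A\|_{\rm op}^2\operatorname{tr}A^2\big)=o(s^4).$$

*Conditional variances.* Put $f_j=4\kappa_3A_{jj}+8\mu_j$, so that $\|f\|=O(s)$. The sum of the conditional variances of the $D_j$, minus its mean $v^2$, equals
$$f'\Lambda\xi+4\big(\|\Lambda\xi\|^2-\operatorname{tr}\Lambda'\Lambda\big).$$
Its second moment is at most $C(s^2\|\Lambda\|_4^2+\|\Lambda\|_4^4)$, where $\|\Lambda\|_4^4=\operatorname{tr}(\Lambda'\Lambda)^2$ defines the Schatten 4-norm.

It remains to show that $\|\Lambda\|_4=o(s)$. We use the classical trace argument for Macaev's triangular truncation inequality. Let $G=\Lambda+\Lambda'$ and $J=\Lambda-\Lambda'$. The matrix $G+J=2\Lambda$ is nilpotent, and $\operatorname{tr}G^3J=\operatorname{tr}GJ^3=0$ by symmetry. Therefore
$$0=\operatorname{tr}(G+J)^4=\|G\|_4^4+\|J\|_4^4+4\operatorname{tr}G^2J^2+2\operatorname{tr}GJGJ .$$
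Hölder's inequality gives $\|J\|_4^2\le6\|G\|_4^2$, so $\|\Lambda\|_4\le2\|G\|_4$. Since $G$ is $A$ with its diagonal removed, (15) gives
$$\|G\|_4^4\le4\|A\|_{\rm op}^2\operatorname{tr}A^2=o(s^4).$$
This completes the proof. ∎

**The moment order in (a) is optimal.** Take the intrinsic prior with $i=0$ and $n=2p$. Let the columns of $X_p$ be the first $p$ coordinate vectors, and let the errors be symmetric $\alpha$-stable with $\alpha<2$. Under the null, $F$ converges in law to a ratio of two independent positive $(\alpha/2)$-stable variables. This ratio exceeds $2$ with positive probability, while $1+\lambda_*/q\to\sqrt3$. By (7), $B$ does not tend to $0$.

## 8. The standard priors

### Verification of the profiles

*Intrinsic prior and point mass.* Only (W2) at $g=g_0$ needs checking. It is trivial for the point mass. For the intrinsic prior, $\Pi[g_0,(1+t)g_0]=\frac2\pi\arctan\sqrt t\ge\sqrt t/2$.

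*Zellner–Siow.* Put $u=n/g$. Then $\Pi[0,g]=\mathbb P(\chi_1^2\ge u)\le e^{-u/2}$, which gives (W1). The $\chi_1^2$ density is decreasing. So for $u\ge1$,
$$\Pi[g,(1+t)g]\ge\frac{ut}{1+t}\,\frac{e^{-u/2}}{\sqrt{2\pi u}}\ge c\,t\,W(g).$$

*Hyper-g and hyper-g/n.* The density is at most $\alpha/k$ everywhere, which gives (W1). It is at least $(\alpha/k)(1+2/\alpha)^{-\alpha-1}$ on $[0,2\bar g]$, which gives (W2).

*Robust prior.* The density is at most $1/2$, which gives (W1). For $g_1\le g\le\bar g=\max(1,g_1)$ we have $1+2g\le3(1+g_1)$. So the density on $[g,2g]$ is at least $3^{-3/2}/\{2(1+g)\}$. Since $g/(1+g)\ge\frac12\min(1,g)$, (W2) follows.

*Log-concave case.* Suppose $\operatorname{Var}(\log g)\le v_0$. The function $u\mapsto\log\Pi[0,e^u]$ is concave, and $\bar g$ is the lower quartile. By Chebyshev's inequality, the quartiles of $\log g$ differ by at most $4\sqrt{v_0}$. So the slope of this function below the lower quartile is at least $c'=\log3/(4\sqrt{v_0})$. For $g\le\bar g$ this gives
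$$\Pi[(1-t)g,g]\ge\Pi(e^{-t}g,g]\ge(1-e^{-c't})\,W(g)/4.$$
For a beta-prime law with shapes $\alpha_1,\alpha_2$, the density of $\log g$ is proportional to $e^{\alpha_1u}(1+e^u)^{-\alpha_1-\alpha_2}$, which is log-concave. Its variance is the sum of the trigamma function at $\alpha_1$ and at $\alpha_2$.

### Some explicit thresholds

*Intrinsic prior with $p=o(n)$.* In Lemma 5 we have $\theta\sim\log(n/p)$, $m/N\to1$ and $\theta q/N\to0$. The numerator there is asymptotic to $\theta$ and the denominator tends to $1$. Hence $\lambda_*\sim q\log(n/p)$.

*Hyper-g and hyper-g/n in the proportional regime.* With $\gamma=\lambda_*/q$, Lemma 6 gives
$$W(\gamma)e^{\psi(z_*)}\le1\le W(e^{2\gamma}-1)e^{\psi(z_*)}.$$
The first inequality forces $\gamma\to0$. Otherwise, along a subsequence, $\psi(z_*)\gtrsim n$ while $W(\gamma)\gtrsim1/n$.

It follows that $\psi(z_*)=\log(k/\gamma)+O(1)$. By (2), also $\psi(z_*)\sim\nu\gamma^2/4$. Solving for $\gamma$ gives
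$$\lambda_*\sim q\sqrt{2\log n/\nu}\quad\text{(hyper-g)},\qquad \lambda_*\sim q\sqrt{6\log n/\nu}\quad\text{(hyper-g/n)}.$$
Here $R\asymp\sqrt{\log n}$ and $\Delta\to0$. These Bayes factors therefore have sharp thresholds at $\delta_{pi}\asymp\sqrt{(\log n)/n}$.

### Two disagreements with [8]

Theorem 1 of [8] asserts that the hyper-g/n Bayes factor is inconsistent under the null. By Theorem 3(a), it is consistent under the null for every sequence of dimensions, in agreement with [2] for fixed $p$. The argument in [8] takes $1-RSS_p/RSS_i$ to be of order $n^{-2}$, whereas its null mean is $q/N$.

For the robust prior with $i=1$ and $n=2p$, formula (1) gives $\lambda_*/n\to(\sqrt2-1)/2\approx0.207$. This is smaller than the intrinsic boundary $(\sqrt3-1)/2\approx0.366$. Theorem 2(v) of [8] places the robust boundary above $1$, which reverses the comparison.
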